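\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
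\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Symplectic fermion orbifolds and mapping class groups]
{Orbifolds of symplectic fermions and the mapping class group action of the unrolled quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farsad, Gainutdinov and Runkel showed that the $SL(2,\Z)$-action on torus one-point functions of even symplectic fermions agrees with Lyubashenko's categorical action. We extend this comparison to every genus, and to the orbifold by any closed subgroup $G$ of a maximal torus of $Sp(2N)$ that contains the parity. For infinite $G$ the orbifold is not $C_2$-cofinite and both representations are infinite-dimensional.

We embed the categorical representation, built from the unrolled quantum group of $sl(2)$ at $q=\ii$, into the horizontal conformal blocks. The embedding is bijective for finite $G$. It has dense image for the full torus, which gives the singlet algebra at $c=-2$ and its tensor powers. Both facts come from a decomposition of orbifold blocks over flat line bundles that needs no finiteness assumption.
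\end{abstract}

\maketitle

\noindent\textit{keywords:} vertex operator algebras, conformal blocks, unrolled quantum groups, mapping class groups, singlet algebra.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We compare an analytic and a categorical action of mapping class groups for a family of logarithmic vertex operator algebras (VOAs), many of which have infinitely many simple modules. We first recall where the question comes from.

Behind the Verlinde formula for a rational VOA lies an equivalence of two $SL(2,\Z)$-representations. One is carried by torus one-point functions \cite{Zh}, and the other is computed from the braiding and twist of the module category \cite{Hu}. Gainutdinov and Runkel \cite{GR} conjectured that the equivalence persists for simple, self-dual, $C_2$-cofinite VOAs, with Lyubashenko's action \cite{Ly} on the categorical side. Farsad, Gainutdinov and Runkel \cite[Thm.\,1.1]{FGR} verified this for the even part of $N$ pairs of symplectic fermions. They assumed that pseudo-trace functions exhaust the one-point functions. That assumption was proved in this example by Adamovi\'c and \v{C}eperi\'c \cite{AC}, and for all $C_2$-cofinite VOAs by Gui and Zhang \cite{GZ}. McRae \cite{Mc} has shown that the module categories in the conjecture are modular. For the state of such comparisons in higher genus, see \cite{MW}.

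Without $C_2$-cofiniteness much less is known. The basic example is the singlet algebra. Its characters involve false theta functions and transform by an integral kernel \cite{CM}, and their asymptotics reproduce Hopf link invariants of the unrolled quantum group \cite{CMR}. The two module categories are braided equivalent \cite{CLR}. The unrolled quantum group defines a topological field theory for surfaces with a flat connection \cite{BCGP}, whose state spaces are expected to be twisted conformal blocks \cite{CDGG}. We know of no earlier comparison of the full mapping class group actions for such a VOA.

Let $\cV$ be the vertex operator superalgebra of $N$ pairs of symplectic fermions. The torus $\TT=(\C^\times)^N\subset Sp(2N)$ acts on it, with $-1$ acting as parity. For a Zariski closed subgroup $G\subset\TT$ containing $-1$, the invariants $\cV^G$ form a VOA. The even part is $\cV^{\{\pm1\}}$, and $\cV^\TT$ is the $N$-th tensor power of the singlet algebra at $c=-2$ \cite{Ka}. The two actions in genus $g$ are as follows.

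\begin{itemize}
\item[(a)] \emph{VOA side:} The mapping class group acts on the space $C_g(\cV^G)$ of horizontal families of conformal blocks over Teichm\"uller space (Section~\ref{sec:blocks}). For $g=1$ these are the torus one-point functions.
\item[(b)] \emph{Categorical side:} The coend of the category of weight modules of the unrolled quantum group has four-dimensional quotients $L_{a,b}$, for $a,b\in\C^\times$. Their tensor products give a space $Z_g(G)$ with one finite-dimensional sector for each flat $G$-bundle. Lyubashenko's formulas assign an operator on $Z_g(G)$ to each standard generator of the mapping class group (Section~\ref{sec:cat}).
\end{itemize}

Our main result is:

\begin{theorem}\label{thm:main}
For all $N,g\ge1$ and every $G$ as above there is an injective linear map $\Xi_G\colon Z_g(G)\to C_g(\cV^G)$ with the following properties.
\begin{enumerate}
\item It intertwines the actions in \textup{(a)} and \textup{(b)} projectively. For each generator the projective factor is the same in all sectors.
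\item If $G$ is finite, $\Xi_G$ is bijective.
\item If $G=\TT$, the image is dense: on every curve, a coinvariant class annihilated by all blocks in the image is zero.
\end{enumerate}
\end{theorem}

The case $G=\{\pm1\}$, $g=1$ is the equivalence of representations found in \cite{FGR}, see Remark~\ref{rem:FGR}. For infinite $G$, injectivity gives infinite-dimensional spaces of blocks, so $\cV^G$ is not $C_2$-cofinite. For the singlet algebra we in fact determine the coinvariants exactly. They are the global sections of a coherent sheaf on the moduli space of flat line bundles, whose fibres are dual to the categorical sectors (Proposition~\ref{prop:singlet}).

Parts (2) and (3) rest on Theorem~\ref{thm:descent}. It expresses the coinvariants of the degree zero part of any strongly $\Z$-graded chiral algebra through the twisted chiral homology of the whole algebra.

\begin{remark}\mbox{}
\begin{enumerate}
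\item Several ideas behind part (1) are known. Exterior algebras appear for this $R$-matrix in \cite{KS}, and for the untwisted sector in \cite{Ke}. Homological models of Lyubashenko's representations for small quantum groups are due to De Renzi and Martel \cite{DM}. The relation between screening contours and quantum groups goes back to \cite{FW}. The proof of Theorem~\ref{thm:descent} combines chiral homology \cite{BD}, the Fourier transform of Laumon and Rothstein \cite{La,Ro}, and a cohomological dimension argument of the kind introduced in \cite{Ha}.
\item We do not prove density for infinite $G\neq\TT$, and we do not treat non-abelian $G$. The ribbon category in (b) is that of \cite{BCGP}, but we work with the coend directly and do not use their construction of state spaces.
\end{enumerate}
\end{remark}

Section~\ref{sec:cat} defines the categorical action, and Section~\ref{sec:hom} describes it as an exterior algebra of twisted homology tensored with a line bundle. Section~\ref{sec:blocks} gives a description of the same shape for conformal blocks. In Section~\ref{sec:compare} we match the two line bundles and prove Theorem~\ref{thm:main}. The proof of Theorem~\ref{thm:descent} is in Appendix~\ref{app}.

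\subsection*{Conventions:} Paths are composed from left to right. The intersection number $c\cdot u$ is $+1$ if $u$ crosses $c$ once from right to left. Mapping classes act on the right, by pull-back.

\section{The ribbon category $\cat$ and its coend}\label{sec:cat}

In this section we recall the unrolled quantum group and write down Lyubashenko's operators sector by sector.

\subsection{The category $\cat$}
We follow \cite{CGP} at $q=\ii$, with $H$ and $F$ rescaled. An object of $\cat$ is a finite-dimensional space with operators $H,E,F$, where $H$ is diagonalisable and, with $K=e^{\pi\ii H}$,
\[
[H,E]=E,\qquad [H,F]=-F,\qquad [E,F]=K-K^{-1},\qquad E^2=F^2=0 .
\]
This is a ribbon category. The element $H$ is primitive, and
\begin{gather*}
\Delta E=1\ot E+E\ot K,\qquad \Delta F=K^{-1}\ot F+F\ot1,\qquad S(E)=-EK^{-1},\\
R=e^{\pi\ii H\ot H}(1+E\ot F),\qquad \widetilde{\mathrm{coev}}_X(1)=\textstyle\sum_i v_i^*\ot Kv_i .
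\end{gather*}
The braiding is $c=\mathrm{flip}\circ R$. On a vector of weight $\nu$ killed by $E$, the twist $\theta$ is $e^{\pi\ii\nu(\nu-1)}$.

Let $\cat_a$ be the subcategory where $K^2=a$. Let $\C_k$, $k\in\Z$, be the one-dimensional module of weight $k$. Its twist is trivial, and its double braiding with an object of $\cat_a$ is $a^k$. Let $X_\lambda$ be the module with basis $v_0$ and $v_1=Fv_0$, where $Hv_0=\lambda v_0$ and $Ev_0=0$. For $a\ne1$ the category $\cat_a$ is semisimple, with simple objects $X_\lambda$, $e^{2\pi\ii\lambda}=a$.

\subsection{Sectors of the coend}
The coend $L_a=\int^{X\in\cat_a}X^*\ot X$ is the space of matrix coefficients of objects of $\cat_a$. Write $\iota_X$ for its structure maps and $\varepsilon$ for the counit, $\varepsilon\iota_X=\mathrm{ev}_X$. It has a basis dual to the elements $E^iF^j1_\lambda$, where $i,j\in\{0,1\}$, $e^{2\pi\ii\lambda}=a$, and $1_\lambda$ projects to weight $\lambda$.

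The canonical isomorphism $X^*\ot X\cong(\C_1\ot X)^*\ot(\C_1\ot X)$ induces an automorphism $\sigma$ of $L_a$. Up to sign, it shifts $\lambda$ by one in this basis. Hence the modules
\[
L_{a,b}=L_a/(1-b\sigma)L_a ,\qquad a,b\in\C^\times,
\]
have weights $1,0,0,-1$, and the bases make them into a holomorphic vector bundle on $(\C^\times)^2$. For $a\neq1$, the map $\iota$ identifies $X_\lambda^*\ot X_\lambda$ with $L_{a,b}$.

The internal character $\chi_X=\iota_X\widetilde{\mathrm{coev}}_X(1)$ is additive in exact sequences, and $\chi_{\C_1\ot X}=-\sigma\chi_X$. The role of the integral is played by the Kirby colour
\begin{equation}\label{eq:int}
\Lambda_b=\frac{\chi_{X_\mu}}{e^{-\pi\ii\mu}-e^{\pi\ii\mu}}\in L_{b,1},\qquad e^{2\pi\ii\mu}=b .
\end{equation}
It does not depend on the choice of $\mu$. For $\mu\in\Z$ the numerator is $(1-\sigma)\chi_{\C_{\mu-1}}$, which vanishes in $L_{1,1}$. So $\Lambda_b$ extends holomorphically to $b=1$.

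\subsection{Lyubashenko's operators}
As in \cite{Ly} (see also \cite{DGGPR}), define module maps by
\begin{align*}
\cT\,\iota_X&=\iota_X(\id\ot\theta_X),\\
\Omega\,(\iota_X\ot\iota_Y)&=(\iota_X\ot\iota_Y)(\id\ot\theta_{X\ot Y^*}\ot\id),\\
\mathcal Q\,(\iota_X\ot\iota_Y)&=(\iota_X\ot\iota_Y)(\id\ot c_{Y^*,X}c_{X,Y^*}\ot\id),\\
\cS(u)&=(\varepsilon\ot\id)\,\mathcal Q(u\ot\Lambda_b),
\end{align*}
where in the last line $\Lambda_b$ is lifted arbitrarily to $L_b$.

\begin{lemma}\label{lem:ops}
These formulas give holomorphic bundle maps
\begin{gather*}
\cT\colon L_{a,b}\to L_{a,ab},\qquad \cS\colon L_{a,b}\to L_{b,1/a},\\
\Omega\colon L_{a,b}\ot L_{a',b'}\to L_{a,ba/a'}\ot L_{a',b'a'/a}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\sigma_1=\sigma\ot\id$ and $\sigma_2=\id\ot\sigma$. The double braiding with $\C_{\pm1}$ gives $\cT\sigma=a\sigma\cT$ on $L_a$. On $L_a\ot L_{a'}$ it gives
\[
\Omega\sigma_1=\tfrac a{a'}\sigma_1\Omega,\quad \Omega\sigma_2=\tfrac{a'}a\sigma_2\Omega,\quad
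\mathcal Q\sigma_1=\tfrac1{a'}\sigma_1\mathcal Q,\quad \mathcal Q\sigma_2=\tfrac1a\sigma_2\mathcal Q .
\]
Together with $\varepsilon\sigma=\varepsilon$, these show that the maps descend and that $\cS$ does not depend on the lift. The $R$-matrix, the twist and $\Lambda_b$ are holomorphic in the weights.
\end{proof}

\subsection{The space $Z_g(G)$}
Let $\Sigma$ be the surface obtained from a disc with $2g$ holes by gluing hole $2k-1$ to hole $2k$, for $k=1,\dots,g$. Let $\Pi$ be its fundamental group, based on the boundary. Choose counterclockwise loops $\ell_1,\dots,\ell_{2g}$ around the holes whose product $w$ is the boundary. Then $\Pi$ is free on generators $\alpha_k,\beta_k$, where $\beta_k$ passes through the $k$-th handle and
\[
\ell_{2k-1}=\alpha_k,\qquad \ell_{2k}=\beta_k\alpha_k^{-1}\beta_k^{-1},\qquad \alpha_k\cdot\beta_k=-1 .
\]
Put $\gamma_k=\ell_{2k}\ell_{2k+1}$ for $k<g$. We use the following mapping classes, given by their action on the generators that they move:
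\begin{align*}
t_k&\colon\ \beta_k\mapsto\beta_k\alpha_k,\\
s_k&\colon\ \alpha_k\mapsto\alpha_k\beta_k\alpha_k^{-1},\quad \beta_k\mapsto\alpha_k^{-1},\\
o_k&\colon\ \beta_k\mapsto\gamma_k^{-1}\beta_k,\quad \alpha_{k+1}\mapsto\gamma_k^{-1}\alpha_{k+1}\gamma_k,\quad \beta_{k+1}\mapsto\beta_{k+1}\gamma_k .
\end{align*}
Here $t_k$, $s_kt_ks_k^{-1}$ and $o_k$ are the Lickorish twists about $\alpha_k$, $\beta_k$ and $\gamma_k$, so they generate the mapping class group.

For a character $P\in\Hom(\Pi,\C^\times)$ write
\[
P(\alpha_k)=a_k=e^{2\pi\ii\lambda_k},\qquad P(\beta_k)=b_k=e^{2\pi\ii\mu_k},\qquad L_P=L_{a_1,b_1}\ot\dots\ot L_{a_g,b_g}.
\]
Let $\rho(t_k)$, $\rho(s_k)$, $\rho(o_k)$ be $\cT$, $\cS$, $\Omega$ applied to the factor $k$, respectively to the factors $k,k+1$. By Lemma~\ref{lem:ops}, $\rho(f)$ maps $L_P$ to $L_{P\circ f}$ for each generator $f$. It therefore acts on the invariants
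\[
Z(P)=\{v\in L_P\mid Ev=Fv=0\}=\bigoplus_{m\in\Z}Z(P)_m,\qquad Z(P)_m=\cat(\C_m,L_P).
\]
Let $G^\perp\subset\Z^N$ be the group of characters of $\TT$ that are trivial on $G$. We set
\[
Z_g(G)=\bigoplus_{P\in\Hom(\Pi,G)}\ \bigoplus_{m\in G^\perp}Z(P_1)_{m_1}\ot\dots\ot Z(P_N)_{m_N},
\]
with $f$ acting by $\rho(f)^{\ot N}$. We do not assume that these operators satisfy the relations of the mapping class group projectively. This follows from Theorem~\ref{thm:main}.

\section{The mapping class group action on the coend}\label{sec:hom}

We compute $\rho$ first on the top weight space of $L_P$ and then on all of $L_P$. The result is Corollary~\ref{cor:Z}.

\subsection{The line bundle $\Theta$}
Let $\Theta_P\subset L_P$ be the line of weight $g$. It is spanned by $e=e_{\lambda_1}\ot\dots\ot e_{\lambda_g}$, where $e_\lambda=\iota_{X_\lambda}(v_1^*\ot v_0)$.

\begin{lemma}\label{lem:top}
In $L_{a,b}$ we have $e_{\lambda+1}=-b^{-1}e_\lambda$. With $b=e^{2\pi\ii\mu}$ and $\delta=\lambda-\lambda'$,
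\begin{gather*}
\cT e_\lambda=e^{\pi\ii\lambda(\lambda-1)}e_\lambda,\qquad
\cS e_\lambda=e^{\pi\ii(\lambda+\mu-2\lambda\mu)}e_\mu,\\
\Omega(e_\lambda\ot e_{\lambda'})=e^{\pi\ii\delta(\delta+1)}e_\lambda\ot e_{\lambda'} .
\end{gather*}
\end{lemma}

\begin{proof}
On $\C_1\ot X$ the generator $F$ acts as $-\id\ot F$, so $\sigma e_\lambda=-e_{\lambda+1}$. The vectors $v_0$ and $v_0\ot v_1^*\in X_\lambda\ot X_{\lambda'}^*$ are killed by $E$ and have weights $\lambda$ and $\delta+1$. This gives $\cT$ and $\Omega$.

For $\cS$ we may assume $b\ne1$, by continuity. Only the term $e^{\pi\ii\mu}v_0^*\ot v_0$ of $\widetilde{\mathrm{coev}}_{X_\mu}(1)$ contributes. The double braiding sends $v_0\ot v_0^*\in X_\lambda\ot X_\mu^*$ to a multiple of itself plus
\[
e^{-\pi\ii\lambda\mu-\pi\ii(\lambda-1)(\mu-1)}\,v_1\ot Ev_0^*,\qquad\text{where } Ev_0^*=(1-e^{-2\pi\ii\mu})v_1^* .
\]
Pair the first factor with $v_1^*$ and divide by the denominator in \eqref{eq:int}.
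\end{proof}

We will only need the following consequence.

\begin{corollary}\label{cor:conn}
The line bundle $\Theta$ on $\Hom(\Pi,\C^\times)$ has a holomorphic connection $\nabla$ such that
\begin{enumerate}
\item its curvature is $-2\pi\ii\sum_kd\lambda_k\wedge d\mu_k$,
\item $\rho(t_k)$ and $\rho(s_k)$ preserve $\nabla$,
\item $\rho(o_k)^{-1}\nabla\rho(o_k)=\nabla+\pi\ii(d\lambda_k-d\lambda_{k+1})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\nabla e=-2\pi\ii\sum_k(\lambda_k-\frac12)\,d\mu_k\cdot e$. This is compatible with $e_{\lambda+1}=-b^{-1}e_\lambda$. The maps $\cT$ and $\cS$ change $(\lambda,\mu)$ to $(\lambda,\mu+\lambda)$ and $(\mu,-\lambda)$, and $\Omega$ changes $(\mu,\mu')$ to $(\mu+\delta,\mu'-\delta)$. Adding the logarithmic differentials of the factors in Lemma~\ref{lem:top} gives (2) and (3).
\end{proof}

\subsection{Twisted homology}
Let $M_P$ be spanned by symbols $[u]$, $u\in\Pi$, subject to $[uv]=[u]+P(u)[v]$. It has the basis $[\alpha_k],[\beta_k]$. Define $\partial\colon M_P\to\C$ by $\partial[u]=1-P(u)$. We have
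\[
[w]=\sum_k\big((1-b_k)[\alpha_k]+(a_k-1)[\beta_k]\big),
\]
and $\mathsf H_P=\ker\partial/\C[w]$ is the first homology of the closed surface with coefficients twisted by $P$. Its dimension is $2g$ for $P=1$ and $2g-2$ otherwise. A mapping class $f$ gives maps $M_P\to M_{P\circ f}$, $[u]\mapsto[f^{-1}(u)]$, and $\mathsf H_P\to\mathsf H_{P\circ f}$.

\begin{proposition}\label{prop:L}
There is an isomorphism of holomorphic bundles
\[
\phi_P\colon\Ext M_P\ot\Theta_P\longrightarrow L_P
\]
that intertwines the generators. Under it, $F$ becomes $[w]\wedge-$ and $K^{-1}E$ becomes contraction with $\partial$.
\end{proposition}

\begin{proof}
First let all $a_k\neq1$. Then $L_P$ is a tensor product of $2g$ simple two-dimensional modules, and $K^{-2}=P(\ell_i)$ on the $i$-th of them. Let
\[
F_i=K^{-1}\ot\dots\ot K^{-1}\ot F\ot1\ot\dots\ot1,
\]
with $F$ in position $i$. The $F_i$ anticommute, and $L_P$ is freely generated from $\Theta_P$ by their exterior algebra. The elements $m_i=P(\ell_1\cdots\ell_{i-1})[\ell_i]$ form a basis of $M_P$. Define $\phi_P$ by letting $m_i$ act as $F_i$.

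We have $\sum m_i=[w]$ and $\sum F_i=F$. The element $K^{-1}E$ has the same form of coproduct as $F$, and its anticommutator with $F$ is $1-K^{-2}$. So its anticommutator with $F_i$ on $L_P$ is $\partial m_i$. As it kills $\Theta_P$, the last claim follows.

The map $\cT$ commutes with all $F_i$, and $t_k$ fixes all $\ell_i$. This settles $t_k$. For the other generators, let $K^{-2}$ act by $t$ and $s$ on the factors $i$ and $i+1$ of any tensor product. Since $F^2=0$, the $R$-matrix satisfies $R(K^{-1}\ot F)=(K^{-2}\ot F)R$. So the braiding of these factors satisfies $cF_{i+1}=tF_ic$. It commutes with $F_i+F_{i+1}$ and with the other $F_j$. Applying this twice, the double braiding $D$ satisfies
\begin{equation}\label{eq:gassner}
DF_{i+1}=t\big((1-s)F_i+F_{i+1}\big)D .
\end{equation}

For $i=2k$, the map $o_k^{-1}$ fixes $\ell_i\ell_{i+1}$ and the other $\ell_j$, and sends $\ell_{i+1}$ to $\ell_i\ell_{i+1}\ell_i^{-1}$. Since $[\ell_i\ell_{i+1}\ell_i^{-1}]=(1-s)[\ell_i]+t[\ell_{i+1}]$, it sends $m_{i+1}$ to $t((1-s)m_i+m_{i+1})$. This is \eqref{eq:gassner}, and $\Omega$ is induced by $D(\theta\ot\theta)$. This settles $o_k$.

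For $s_k$ it suffices to consider one handle, with $a,b\ne1$. The map $\cS$ inserts factors $3,4$, applies $D$ to factors $2,3$ with $t=1/a$ and $s=b$, and evaluates factors $1,2$. The evaluation kills $F_1+F_2$ and turns $F_3$ into $F_1$. By \eqref{eq:gassner},
\[
D(F_1+F_2)=\big((F_1+F_2)-t(1-s)F_2+(1-t)F_3\big)D ,
\]
and therefore
\[
\cS(F_1+F_2)=a^{-1}(1-b)\,\cS F_1+(1-a^{-1})F_1\cS .
\]
In $M_P$ we have $[w]=a^{-1}(1-b)[\alpha]+(1-a^{-1})[\alpha\beta\alpha^{-1}]$. So $F_1\cS$ equals $\cS$ composed with the action of $[\alpha\beta\alpha^{-1}]$. Also $\cS$ commutes with $F_1+F_2$, and $s_k$ fixes $w$. This settles $s_k$.

It remains to extend $\phi$. The action of $s_k$ on $\Ext M\ot\Theta$ is invertible everywhere by Lemma~\ref{lem:top}. Take a point with $a_k=1$, $b_k\ne1$ and all other $a_l\neq1$. Near it, the right hand sides of
\[
\phi=\rho(s_k)\,\phi\,s_k^{-1},\qquad \phi^{-1}=s_k^{-1}\phi^{-1}\rho(s_k)
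\]
are holomorphic. So $\phi^{\pm1}$ extend outside a set of codimension two, and then everywhere by Hartogs' theorem. All identities persist by continuity.
\end{proof}

\begin{corollary}\label{cor:Z}
For every $P$ we have $Z(P)\cong\Ext\mathsf H_P\ot\Theta_P$, compatibly with the generators. The $j$-th exterior power has weight $\frac12\dim\mathsf H_P-j$.
\end{corollary}

\begin{proof}
For $P=1$ both $[w]$ and $\partial$ vanish. Otherwise both are non-zero, and the common kernel of the two operators is $[w]\wedge\Ext\ker\partial\cong\Ext\mathsf H_P$.
\end{proof}

\begin{remark}\label{rem:FGR}
Let $g=1$ and $G=\{\pm1\}$. The sectors $(1,-1)$, $(-1,1)$, $(-1,-1)$ are lines, spanned by vectors $x_1,x_2,x_3$ corresponding to $e_0,e_{1/2},e_{1/2}$. Put $\beta=e^{\pi\ii N/4}$. By Lemma~\ref{lem:top}, $\ii^{-N}\cS^{\ot N}$ exchanges $x_1,x_2$ and fixes $x_3$, while $\cT^{\ot N}$ fixes $x_1$ and exchanges $x_2,x_3$ with a factor $\beta^{-1}$. These are the matrices of \cite[Lem.\,5.1]{FGR} for $\nu=1$. If $y_1,y_2,y_3$ is the basis used there, take $x_1=2^{1-N}y_1$, $x_2=y_2-y_3$, $x_3=y_2+y_3$.

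The sector $(1,1)$ is the even weight part of $(\C\oplus\C^2\oplus\C)^{\ot N}$, where $\C^2$ has weight zero. On $\C^2$ our pair $(-\cS,\cT)$ is conjugate to the upper blocks in \cite[Lem.\,5.2]{FGR}, and both act trivially on the two copies of $\C$. On the even part the sign contributes $(-1)^N$, and $\ii^{-N}(-1)^N=\beta^2$ is the prefactor there. So $Z_1(\{\pm1\})$ is projectively equivalent to the centre of the quasi-Hopf algebra $\mathsf Q(N,\beta)$ of \cite{FGR}.
\end{remark}

\section{Conformal blocks of symplectic fermions}\label{sec:blocks}

We now obtain the analogues of Corollaries~\ref{cor:conn} and~\ref{cor:Z} on the VOA side.

\subsection{Horizontal blocks}
A point of the Teichm\"uller space of $\Sigma$ is a marked compact Riemann surface $X$ of genus $g$ with a point $x$ and a non-zero tangent vector at $x$. Let $z$ be a compatible local coordinate. A conformal block of a VOA $W$ is a linear form on the coinvariants of $W$, inserted at $x$ \cite[Ch.\,9]{FB}.

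Regluing a disc at $x$ along a vector field leaves $X\setminus x$ unchanged and acts on blocks through the corresponding Virasoro mode. After tensoring with a power of the Hodge bundle that depends only on the central charge, this is a flat connection \cite{BS}, \cite[Ch.\,17]{FB}. We always include this factor. Let $C_g(W)$ be the space of horizontal holomorphic families of blocks. A mapping class $f$ acts by $(\rho'(f)\Phi)(X,\mathsf m)=\Phi(X,\mathsf m f^{-1})$, where $\mathsf m$ is the marking. For $g=1$ this is Zhu's action, up to a character.

\subsection{Twisted blocks}
Let $A$ be the vertex operator superalgebra generated by odd fields $\eta,\xi$ of conformal weights $1,0$ and charges $1,-1$, with $\eta(z)\xi(z')\sim(z-z')^{-1}$. The fields $\psi^+=\eta$ and $\psi^-=\partial\xi$ generate one pair $V$ of symplectic fermions, and $V=\ker\eta_0=\operatorname{im}\eta_0$ for $\eta_0=\Res\eta$ \cite{Ka}. We have $\cV=V^{\ot N}$, and $\TT$ acts through the charges. The singlet algebra is the charge zero part $V_0$.

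Let $\cO_P$ be the space of multivalued meromorphic functions on $X$ with monodromy $P$ and poles only at $x$. We identify them with their Laurent series. Let $\fa_P$ be the odd abelian Lie superalgebra $\cO_{1/P}\,\psi^+\oplus\cO_P\,\psi^-$, acting on $V$ by $\Res f\psi^\pm dz$. A \emph{$P$-twisted block} of $V$ is a linear form $\Phi$ on $V/\fa_PV$.

Since $\psi^\pm$ generate $V$, these are the blocks of the chiral algebra $V^P$ obtained by twisting $V$ with the flat line bundle $P$, cf.\ \cite[\S9.3]{FB}. Correlators of a field of charge $m$ have monodromy $P^m$. Regluing at $x$ does not change monodromy, so the connection preserves twisted blocks. Let $C_g(V,P)$ be the space of horizontal families. Then $\rho'(f)$ maps $C_g(V,P)$ to $C_g(V,P\circ f)$.

The form $\Phi(\psi^+(z)v)\,dz$ has no residue at $x$. So each $u\in\mathsf H_P$ defines an operator
\[
(\psi(u)\Phi)(v)=\int_u\Phi(\psi^+(z)v)\,dz .
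\]
It commutes with the connection, because the cycle can be taken in $X\setminus x$.

\begin{lemma}\label{lem:cliff}
The $P$-twisted blocks of $V$ on $X$ form a free $\Ext\mathsf H_P$-module of rank one. It is generated by any block $\Phi\ne0$ for which all forms $\Phi(\psi^-(z)v)\,dz$ are exact. For $P\neq1$, $V$ is a free $\Ext\fa_P$-module.
\end{lemma}

\begin{proof}
The space $V$ is the Fock module of the Clifford algebra of $(\C((z))/\C)\psi^+\oplus(\C((z))/\C)\psi^-$, with pairing $\Res f\,df'$. The image $\bar\fa$ of $\fa_P$ in this space is isotropic, and $\fa_P\cong\bar\fa$ if $P\ne1$.

By Serre duality, $\bar\fa^\perp$ consists of the series whose differentials extend to $X\setminus x$ with the prescribed monodromy. Hence
\[
\bar\fa^\perp/\bar\fa=H^1(X,1/P)\,\psi^+\oplus H^1(X,P)\,\psi^- ,
\]
where $H^1(X,P)$ is the de Rham cohomology of forms with monodromy $P$. Split this finite-dimensional space off orthogonally. Then $V\cong\Ext\bar\fa\ot\mathbb S$, where $\mathbb S$ is its irreducible Clifford module, and the blocks form $\mathbb S^*$. By Riemann's bilinear relation, the two summands act by the periods of $\psi^+$ and of $\psi^-$. They are complementary maximal isotropic subspaces, and the claim follows.
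\end{proof}

A $P$-twisted block of $A$ is a linear form annihilated by $\Res f\eta\,dz$ for $f\in\cO_{1/P}$, and by $\Res\xi\omega$ for one-forms $\omega$ with monodromy $P$ and poles only at $x$. These modes span a subspace equal to its own orthogonal complement. By the argument just given, the twisted blocks of $A$ form a line. It is supported in charge $g-1$ by Riemann--Roch, and it varies holomorphically with $X$ and $P$. Let $\Theta'_P$ be the line of horizontal families.

\begin{proposition}\label{prop:blocks}
For every $P$ there is an isomorphism $C_g(V,P)\cong\Ext\mathsf H_P\ot\Theta'_P$, compatible with all mapping classes. The $j$-th exterior power is supported in charge $\frac12\dim\mathsf H_P-j$.
\end{proposition}

\begin{proof}
Let $0\ne\Phi\in\Theta'_P$. The mode $\eta_0$ annihilates $\Phi$ exactly when $1\in\cO_{1/P}$, that is, when $P=1$. For $P\neq1$ the restriction $\Phi_0=\Phi|_V$ is therefore non-zero. For $P=1$, the formula $\Phi_0(\eta_0v)=\Phi(v)$ defines a non-zero block of $V$, supported in charge $g$. It is horizontal because $\eta_0$ commutes with the Virasoro algebra.

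In both cases the $\psi^-$-correlators of $\Phi_0$ are, up to sign, differentials of $\xi$-correlators of $\Phi$. By Lemma~\ref{lem:cliff}, the map $u_1\wedge\dots\wedge u_j\ot\Phi\mapsto\psi(u_1)\cdots\psi(u_j)\Phi_0$ is an isomorphism. It involves no choices, so it is equivariant.
\end{proof}

\subsection{The line bundle $\Theta'$}

\begin{proposition}\label{prop:conn}
The line bundle $\Theta'$ has a holomorphic connection with the three properties of Corollary~\ref{cor:conn}, with $\rho'$ in place of $\rho$.
\end{proposition}

\begin{proof}
Let $j={:}\eta\xi{:}$ be the charge current. Expanding $\eta(z)\xi(z')\,dz$ in another coordinate $y$ gives $j(y)\,dy=j(z)\,dz+\frac12d\log(dz/dy)$. Choose a nowhere vanishing holomorphic one-form on $X\setminus x$, and write it locally as $dy$. For an oriented simple closed curve $c$ put
\[
(\cJ_c\Phi)(v)=\frac1{2\pi\ii}\oint_c\Phi(j(y)v)\,dy+\tfrac12\operatorname{wind}(c)\,\Phi(v),
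\]
where the winding number is taken with respect to $dy$. By the transformation law, $\cJ_c$ does not depend on $dy$. It commutes with the Virasoro connection.

Periods are linear in homology. Winding numbers change under a Dehn twist by the same rule as homology classes, and they satisfy the Poincar\'e--Hopf formula. Hence $\cJ_{c^{-1}}=-\cJ_c$ and
\begin{equation}\label{eq:J}
\begin{gathered}
\cJ_{t_k(\beta_k)}=\cJ_{\beta_k}+\cJ_{\alpha_k},\qquad
\cJ_{\gamma_k}=\cJ_{\alpha_{k+1}}-\cJ_{\alpha_k}-\tfrac12,\\
\cJ_{o_k(\beta_k)}=\cJ_{\beta_k}-\cJ_{\gamma_k},\qquad
\cJ_{o_k(\beta_{k+1})}=\cJ_{\beta_{k+1}}+\cJ_{\gamma_k}.
\end{gathered}
\end{equation}

Let $f_c$ be meromorphic on $X$ cut along $c$, with poles only at $x$, such that its value on the left of $c$ exceeds its value on the right by $1$. Then $\int_udf_c=-c\cdot u$. Write $j(f)=\Res fj\,dz$. The residue theorem gives $\cJ_c\Phi=\Phi\circ(j(f_c)+\mathrm{const})$. So
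\begin{equation}\label{eq:JJ}
[\cJ_c,\cJ_{c'}]=[j(f_{c'}),j(f_c)]=\Res f_c\,df_{c'}=\frac{c\cdot c'}{2\pi\ii}.
\end{equation}

Let $\epsilon^2=0$. Composing $\Phi$ with $1+2\pi\ii\epsilon j(f_c)$ multiplies the functions $f$ in its annihilator by $1-2\pi\ii\epsilon f_c$, and the forms $\omega$ by the inverse. So $(1+2\pi\ii\epsilon\cJ_c)\Phi$ is a twisted block for the character $u\mapsto P(u)(1-2\pi\ii\epsilon\,c\cdot u)$. Let $\partial_c$ be the vector field on $\Hom(\Pi,\C^\times)$ given by this variation. Thus $\partial_{\alpha_k}=\partial/\partial\mu_k$ and $\partial_{\beta_k}=-\partial/\partial\lambda_k$.

It follows that $\nabla_c=\partial_c-2\pi\ii\cJ_c$ preserves local sections of $\Theta'$. Define $\nabla$ by the operators $\nabla_{\alpha_k}$ and $\nabla_{\beta_k}$. By \eqref{eq:JJ}, $[\nabla_c,\nabla_{c'}]=2\pi\ii\,c\cdot c'$. Since $\alpha_k\cdot\beta_k=-1$, this is property (1).

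By construction $\rho'(f)^{-1}\nabla_c\,\rho'(f)=\nabla_{f(c)}$. Property (2) now follows from \eqref{eq:J}. For $f=o_k$, \eqref{eq:J} shows that $\nabla_{f(c)}$ differs from the covariant derivative along $\partial_{f(c)}$ by $-\pi\ii$ for $c=\beta_k$, by $\pi\ii$ for $c=\beta_{k+1}$, and by $0$ for the other generators. This is property (3).
\end{proof}

\section{Equivalence of the two projective actions}\label{sec:compare}

In this section we prove Theorem~\ref{thm:main}. We first construct $\Xi_G$ and then determine its image.

\subsection{Comparison of the actions}

\begin{proposition}\label{prop:compare}
There are isomorphisms $\Xi_P\colon Z(P)\to C_g(V,P)$ taking weight to charge, and for each generator $f$ a constant $\kappa_f\ne0$, such that
\[
\rho'(f)\,\Xi_P=\kappa_f\,\Xi_{P\circ f}\,\rho(f)\qquad\text{for all }P .
\]
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:conn} and Proposition~\ref{prop:conn}, the line bundle $\Hom(\Theta,\Theta')$ has a flat connection preserved by all generators. Its monodromy is a character of $\Z^{2g}$ that is invariant under the action of $SL(2,\Z)$ on each handle, so it is trivial. Hence there is a non-zero global flat section, and each generator multiplies it by a constant. Combine this section with Corollary~\ref{cor:Z} and Proposition~\ref{prop:blocks}.
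\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, injectivity and part \textup{(1)}]
On the sector $P\in\Hom(\Pi,G)$ let $\Xi_G=\Xi_{P_1}\ot\dots\ot\Xi_{P_N}$. Its values are horizontal twisted blocks of $\cV$ supported in charges $m\in G^\perp$, that is, on $\cV^G$. Fields in $\cV^G$ have trivial monodromy, so these are blocks of $\cV^G$. Part (1) holds with the factors $\kappa_f^N$.

Suppose that a finite sum $\sum_P\Phi_P$ of such blocks vanishes on $\cV^G$, hence on $\cV$. Continue $\sum_P\Phi_P(\psi_i^+(z)v)=0$ along a loop $u$. The coefficients of the series $\psi_i^+(z)v$ span $\cV$, by the anticommutation relations. So $\sum_PP_i(u)\Phi_P=0$. We can repeat this step, and the functions $P\mapsto P_i(u)$ separate points. Thus every $\Phi_P$ is zero.
\end{proof}

\subsection{Coinvariants of orbifolds}
Fix $X$ and $x$. Let $J$ be the moduli space of line bundles with connection on $X$, trivialised at $x$. It is a smooth connected algebraic group of dimension $2g$, whose points are the characters $P$. Let $\cP$ be the universal bundle.

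Let $\cA=\bigoplus_k\cA_k$ be an $\cO_X$-flat unital chiral superalgebra on $X$, graded by an abelian group. Call it \emph{strongly graded} if, for every $k$, the unit lies in the image of the chiral product of $\cA_k$ and $\cA_{-k}$. Since $\cV$ is simple, it is strongly graded by the charges, and so are its twisted forms.

Write $H_i(X,\cA)$ for chiral homology \cite[\S4.2]{BD}. It vanishes for $i<0$, and $H_0$ is the space of coinvariants. For a $\Z$-graded $\cA$, let $\cF(\cA)$ be the degree zero part of the $\cO_J$-linear chiral chain complex of the twisted algebra $\cA^{\cP}$. It is a complex of quasi-coherent sheaves on $J$, and we write $\cF_i(\cA)$ for its homology sheaves. The fibre of $\cF_0(\cA)$ at $P$ is $H_0(X,\cA^P)_0$.

\begin{theorem}\label{thm:descent}
If $\cA$ is strongly $\Z$-graded, the inclusions $\cA_0\subset\cA^P$ induce an isomorphism
\[
H_0(X,\cA_0)\xrightarrow{\ \sim\ }\mathbb H^0\big(J,\cF(\cA)\big).
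\]
In particular, if the $\cF_i(\cA)$ with $i>0$ have finite support, then $H_0(X,\cA_0)=\Gamma(J,\cF_0(\cA))$.
\end{theorem}

We prove this in Appendix~\ref{app}.

\begin{corollary}\label{cor:cyclic}
If $\cA$ is strongly $\Z_m$-graded, then $H_0(X,\cA_0)\cong\bigoplus_{P^m=1}H_0(X,\cA^P)_0$.
\end{corollary}

\begin{proof}
Apply the theorem to $\cA'=\bigoplus_{k\in\Z}\cA_{k\bmod m}\,s^k\subset\cA[s^{\pm1}]$. It has the central subalgebra $B$ generated by $s^{\pm m}$. The chiral homology of $\cA'^{\cP}$ is a module over $H_0(X,B^{\cP})$, which is the sheaf of functions on the scheme of flat trivialisations of $\cP^m$ \cite[\S\S4.3, 4.6]{BD}. That scheme lies over the reduced finite subscheme $J[m]$. So all $\cF_i(\cA')$ are $\cO_{J[m]}$-modules, and $H_0(X,\cA_0)=\bigoplus_{P^m=1}H_0(X,\cA'^P)_0$.

Finally, $H_0(X,\cA'^P)$ is a graded $\C[s^{\pm m}]$-module whose quotient by $s^m-1$ is $H_0(X,\cA^P)$. So their degree zero parts agree.
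\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(2)}]
Choose a chain of subgroups of $G$ with cyclic quotients. Flat bundles for a quotient of $G$ lift to $G$, since $H_1(X,\Z)$ is free. So we can apply Corollary~\ref{cor:cyclic} along the chain, to twisted forms of the intermediate orbifolds. The result is
\[
H_0(X,\cV^G)\cong\bigoplus_{P\in\Hom(\Pi,G)}H_0(X,\cV^P)^G .
\]
Thus a basis of the image of $\Xi_G$ is a basis of the blocks on every curve. The coefficients of a horizontal family in this basis are constant.
\end{proof}

\subsection{The singlet algebra}

\begin{proposition}\label{prop:singlet}
The sheaf $\cF_0=\cF_0(V)$ is coherent, and its fibre at $P$ is dual to $Z(P)_0$. Away from $P=1$ it is locally free of rank $\binom{2g-2}{g-1}$. We have
\[
H_0(X,V_0)\cong\Gamma(J,\cF_0),
\]
and a section of $\cF_0$ that vanishes in every fibre is zero.
\end{proposition}

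\begin{proof}
The algebra $V^P$ is a twisted chiral envelope. By \cite[\S4.8]{BD}, its chiral homology is the Lie superalgebra homology $H_*(\fa_P,V)$. Moreover, its chiral complex has a filtration whose graded complex is the symmetric algebra of $R\Gamma(X,P\oplus P^{-1})[1]$, taken with odd parity. Only finitely many symmetric powers contribute in each degree, so the $\cF_i(V)$ are coherent.

For $P\ne1$ the higher homology vanishes by Lemma~\ref{lem:cliff}. Hence $\cF(V)$ is a vector bundle in degree zero away from $P=1$. Theorem~\ref{thm:descent}, Proposition~\ref{prop:compare} and Corollary~\ref{cor:Z} now give all claims but the last.

Let $(\cO,\mathfrak m)$ be the local ring of $J$ at $1$. A section vanishing in all fibres is a torsion element of $\mathfrak m\cF_0$, and we must show that there is no non-zero such element. We treat all charges together.

Over $\cO$, choose lifts $d^\pm\in\fa_{\cP}$ of the elements $1\cdot\psi^\pm\in\fa_1$. Let $\fa'$ be the complement formed by the series without constant term. Taking polar parts is injective on $\fa'$, with free cokernel of finite rank, because the same map is injective modulo $\mathfrak m$. By the PBW filtration, $M=(V\ot\cO)/\fa'(V\ot\cO)$ is then free of finite rank. Its fibre is the Clifford module $\mathbb S\cong\Ext H^1(X,\C)$ from Lemma~\ref{lem:cliff}.

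The coinvariants are $M/(d^+M+d^-M)$. The operators $d^\pm$ anticommute, square to zero and vanish modulo $\mathfrak m$. To first order in $v=\log P\in H^1(X,\C)$, a lift of $1$ changes by a function with periods $\mp v$. So, up to non-zero constants, the linear terms of $d^\pm$ are the Koszul differentials $d=v\wedge-$ and $\delta$, the contraction with $v$ through the intersection form. Both are exact in positive polynomial degree.

We claim that $\ker d\delta=\operatorname{im}d+\operatorname{im}\delta$ in positive polynomial degree, and use induction on the exterior degree. If $d\delta u=0$, then $\delta u=du'$, where $u'$ has the same polynomial degree as $u$ and smaller exterior degree. As $d\delta u'=-\delta^2u=0$, we can write $u'=dp+\delta q$. Then $\delta(u+dq)=0$, which proves the claim.

Now let $u\in\mathfrak mM$ represent a torsion class. Then $d^+d^-u=0$, because $M$ is torsion-free. By the claim we can remove the leading term of $u$ by adding an element of $d^+M+d^-M$. Repeating this, the class of $u$ vanishes to every order, so it is zero by Krull's intersection theorem.
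\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(3)}]
By Proposition~\ref{prop:singlet}, the twisted blocks separate the elements of $H_0(X,V_0)$. Their tensor products then separate the elements of $H_0(X,\cV^\TT)=H_0(X,V_0)^{\ot N}$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:descent}}\label{app}

We compute both sides on $X^{2n}$ for large $n$. They then differ by cohomology with support in a variety of small cohomological dimension.

\subsection{Facts on chiral homology}
We use right $\mathcal D$-modules, write $\omega_X$ for the unit chiral algebra, and write $C(\cA)$ for the chiral chain complex. We need the following facts from \cite[\S\S4.2--4.4]{BD}.
\begin{itemize}
\item[(B1)] $C(\cA)$ has an increasing exhaustive filtration with graded pieces
\[
R\Gamma_{DR}\big(\mathrm{Conf}_rX,(\cA[1])^{\boxtimes r}\big)_{S_r},\qquad r\ge1 .
\]
\item[(B2)] If $\cA$ is obtained by adjoining a unit to $\cA^+$, then $C(\cA)\simeq\C\oplus C(\cA^+)$.
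\item[(B3)] On $\cO_X$-flat unital algebras, $C$ is naturally compatible with tensor products.
\end{itemize}
These hold in flat families over $J$, since a quasi-isomorphism can be tested on the derived fibres at all scheme points.

Let $K(\cA)$ be the cone of $C(\cA_0)\to R\Gamma(J,\cF(\cA))$, with $R\Gamma$ computed by a finite \v{C}ech complex. The theorem follows from
\begin{equation}\label{eq:goal}
H_i\big(K(\cA)\big)=0\qquad\text{for } i\le1 .
\end{equation}

\subsection{Exactness of the Cousin complex}
Let $I$ be a non-empty finite set with labels $k_i\in\Z$. Consider the subcomplex
\[
C_I=\bigoplus_{\pi}\ \Delta_{\pi*}\,j_{\pi*}j_\pi^*\ \boxtimes_{b\in\pi}\cA_{k(b)}[1],\qquad k(b)=\sum_{i\in b}k_i,
\]
of the Chevalley--Cousin complex on $X^I$ \cite[\S3.4]{BD}. Here $\pi$ runs over the partitions of $I$, $\Delta_\pi$ is the corresponding diagonal, and $j_\pi$ is the inclusion of the locus of distinct points. The differential merges two blocks by the chiral product. The next lemma is a graded version of the acyclicity statement in \cite[\S3.4]{BD}. It is the only place where the strong grading is used.

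\begin{lemma}\label{lem:cousin}
The complex $C_I$ has cohomology only in degree $-|I|$.
\end{lemma}

\begin{proof}
We use induction on $|I|$, the case $|I|=1$ being trivial. Off the small diagonal, $C_I$ is locally an external product of smaller complexes of the same kind. So we may work near a point of the small diagonal, with a coordinate $z$ on $X$.

Choose $i\ne l$ in $I$, and let $I'$ be the labelled set obtained by merging them. The partitions joining $i$ and $l$ form a subcomplex $\Delta_*C_{I'}$, which has cohomology only in degree $1-|I|$. The quotient is the localisation of $C_I$ at $z_i-z_l$, which has cohomology only in degree $-|I|$. It remains to show that every cycle $m$ of lowest degree in $C_{I'}$ is a boundary in $C_I$.

Let $I^+=I\sqcup\{0\}$. Give $0,i,l$ the labels $k_i+k_l,\ -k_l,\ k_l$, and keep the other labels. Identify $I'$ with $I^+\setminus\{i,l\}$. Placing the unit on the diagonal $z_i=z_l$ gives a cycle $1\boxtimes m$ in $C_{I^+}$.

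By the strong grading, this cycle is a boundary wherever $z_i$ differs from all $z_r$ with $r\ne i,l$. So its cohomology class is killed by a power $p$ of $\prod_{r\neq i,l}(z_i-z_r)$. It is also killed by $\partial_{z_i}+\partial_{z_l}$, since the unit is horizontal. As $p$ is monic in $z_i$, repeated commutators show that the class is zero. Write $1\boxtimes m=dy$.

The section $y$ lives on the open stratum, so we may divide it by $z_0-z_i$. Then
\[
d\Big(\frac y{z_0-z_i}\Big)=\frac{1\boxtimes m}{z_0-z_i}+y',
\]
with $y'$ supported on $z_0=z_i$. By the unit axiom and $dm=0$, the differential of the first term on the right is $\pm m$. Hence $m=\mp dy'$. The partitions joining $0$ and $i$ form the direct image of $C_I$, with its original labels. By Kashiwara's equivalence, $m$ is a boundary in $C_I$.
\end{proof}

\subsection{A vanishing statement}
Let $u\colon X^{2n}\to\Jac X$ send $(p_1,\dots,p_n,q_1,\dots,q_n)$ to the class of $\sum p_i-\sum q_i$. Put $W=u^{-1}(0)$. Let $Y\subset W$ be the locus where the two divisors are equal.

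\begin{lemma}\label{lem:cd}
Let $n\ge2g$. For every quasi-coherent sheaf $\mathcal E$ on $X^{2n}$, we have $H^i_{W\setminus Y}(X^{2n}\setminus Y,\mathcal E)=0$ for $i>2n-2$.
\end{lemma}

\begin{proof}
Two distinct linearly equivalent divisors span a pencil. This gives a map from $W\setminus Y$ to the bundle over $\mathrm{Pic}^nX$ of Grassmannians of planes in $H^0(X,\mathcal L)\cong\C^{n-g+1}$. The map is affine, since it is a finite map followed by the projection from the complement of the diagonal in a $\mathbb P^1\times\mathbb P^1$-bundle. So $W\setminus Y$ has cohomological dimension at most $g+2(n-g-1)$.

Locally $W$ is cut out by $g$ equations, so the local cohomology sheaves of $\mathcal E$ along $W$ vanish above degree $g$. Adding the two bounds gives $2n-2$.
\end{proof}

\subsection{The Rees algebra}
Let
\[
\tilde\cA=\omega_X\oplus\bigoplus_{(m,n)\in\Z_{\ge0}^2\setminus\{0\}}\cA_{m-n}\,s^mt^n\ \subset\ \cA[s,t],
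\]
with the $\Z$-grading inherited from $\cA$. The complex $K(\tilde\cA)$ is the direct sum of its parts $K^{(n)}$ of bidegree $(n,n)$.

\begin{lemma}\label{lem:rees}
We have $H_i(K^{(n)})=0$ for $i\le1$ and $n\ge2g$.
\end{lemma}

\begin{proof}
Let $I$ consist of $n$ points labelled $1$ and $n$ points labelled $-1$. Write $\cP$ also for the universal flat line bundle on $\Jac X\times J$, with the sign chosen so that twisting $\cA$ replaces $C_I$ by $C_I\ot u^*\cP$. By (B2), the part of $\cF(\tilde\cA)$ of bidegree $(n,n)$ is computed by the non-unital part of $\tilde\cA$. It receives a natural map from
\[
R\Gamma_{DR}(X^{2n},C_I\ot u^*\cP)_{S_n\times S_n}.
\]
Filter the source by the number of blocks and the target by (B1). Both graded complexes are sums over the ways of distributing the bidegree $(n,n)$ over $r$ unordered distinct points, with the same summands. So the map is a quasi-isomorphism.

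In the same way, the corresponding part of $C(\tilde\cA_0)$ is computed by the partitions all of whose blocks have label $0$. These are the strata contained in $Y$, so they form the subcomplex $R\Gamma_Y(C_I)$.

By \cite{La,Ro}, $R\Gamma(J,\cO_J)=\C$, and the direct image of $\cP$ on $\Jac X$ is supported at $0$. The connection trivialises $\cP$ on the formal neighbourhood of $\{0\}\times J$. This identifies the direct image with the local cohomology complex $R\Gamma_{\{0\}}(\cO_{\Jac X})$. By base change, $R\Gamma(J,C_I\ot u^*\cP)=R\Gamma_W(C_I)$.

Along $Y$ this trivialisation is the one used in the inclusion $\tilde\cA_0\subset\tilde\cA^{\cP}$. Hence $K^{(n)}$ is a direct summand of $R\Gamma_{DR}$ of the cone of $R\Gamma_Y(C_I)\to R\Gamma_W(C_I)$. This is de Rham cohomology with support in $W\setminus Y$.

By Lemma~\ref{lem:cousin}, $C_I$ is a single $\mathcal D$-module in degree $-2n$. Its de Rham complex consists of quasi-coherent sheaves in degrees at most $-2n$. By Lemma~\ref{lem:cd}, the cohomology of $K^{(n)}$ lies in degrees at most $-2$.
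\end{proof}

\subsection{Proof of \eqref{eq:goal}}
The element $c=st$ generates a central subalgebra $B=\omega_X[c]$ of $\tilde\cA$. Multiplication by $c-1$ is injective on $\tilde\cA$, with cokernel $\cA$. So the bar construction $\tilde\cA\ot B^{\ot\bullet}$ for the augmentation $c\mapsto1$ is a simplicial resolution of $\cA$ by graded chiral algebras.

By (B1) and the Eilenberg--Zilber theorem, $K$ takes this resolution to a resolution. With $\mathsf B=H_*(X,B)$, (B3) then gives a spectral sequence
\[
\mathrm{Tor}^{\mathsf B}_p\big(H_*(K(\tilde\cA)),\C\big)_q\ \Longrightarrow\ H_{p+q}\big(K(\cA)\big).
\]
The class of $c$ in $H_0(X,B)$ acts as $1$ on $\C$, so we may invert it without changing the Tor groups. It maps the homology of $K^{(n)}$ to that of $K^{(n+1)}$. By Lemma~\ref{lem:rees}, $H_q(K(\tilde\cA))[c^{-1}]=0$ for $q\le1$. Since $\mathsf B$ is non-negatively graded, the Tor groups vanish for $q\le1$. This proves \eqref{eq:goal} and Theorem~\ref{thm:descent}.\qed

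\begin{thebibliography}{DGGPR}

\bibitem[AC]{AC} D.~Adamovi\'c, A.~\v{C}eperi\'c, \emph{On Zhu's algebra and $C_2$-algebra for symplectic fermion vertex algebra $SF(d)^+$}, J.\ Algebra \textbf{563} (2020).

\bibitem[BCGP]{BCGP} C.~Blanchet, F.~Costantino, N.~Geer, B.~Patureau-Mirand, \emph{Non-semi-simple TQFTs, Reidemeister torsion and Kashaev's invariants}, Adv.\ Math.\ \textbf{301} (2016).

\bibitem[BD]{BD} A.~Beilinson, V.~Drinfeld, \emph{Chiral Algebras}, AMS Colloq.\ Publ.\ \textbf{51}, 2004.

\bibitem[BS]{BS} A.~Beilinson, V.~Schechtman, \emph{Determinant bundles and Virasoro algebras}, Commun.\ Math.\ Phys.\ \textbf{118} (1988).

\bibitem[CDGG]{CDGG} T.~Creutzig, T.~Dimofte, N.~Garner, N.~Geer, \emph{A QFT for non-semisimple TQFT}, arXiv:2112.01559.

\bibitem[CGP]{CGP} F.~Costantino, N.~Geer, B.~Patureau-Mirand, \emph{Some remarks on the unrolled quantum group of $sl(2)$}, J.\ Pure Appl.\ Algebra \textbf{219} (2015).

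\bibitem[CLR]{CLR} T.~Creutzig, S.~Lentner, M.~Rupert, \emph{An algebraic theory for logarithmic Kazhdan--Lusztig correspondences}, arXiv:2306.11492.

\bibitem[CM]{CM} T.~Creutzig, A.~Milas, \emph{False theta functions and the Verlinde formula}, Adv.\ Math.\ \textbf{262} (2014).

\bibitem[CMR]{CMR} T.~Creutzig, A.~Milas, M.~Rupert, \emph{Logarithmic link invariants of $\overline U{}_q^H(sl_2)$ and asymptotic dimensions of singlet vertex algebras}, J.\ Pure Appl.\ Algebra \textbf{222} (2018).

\bibitem[DGGPR]{DGGPR} M.~De Renzi, A.M.~Gainutdinov, N.~Geer, B.~Patureau-Mirand, I.~Runkel, \emph{Mapping class group representations from non-semisimple TQFTs}, arXiv:2010.14852.

\bibitem[DM]{DM} M.~De Renzi, J.~Martel, \emph{Homological model for quantum representations of mapping class groups}, arXiv:2212.10940.

\bibitem[FB]{FB} E.~Frenkel, D.~Ben-Zvi, \emph{Vertex Algebras and Algebraic Curves}, 2nd ed., AMS, 2004.

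\bibitem[FGR]{FGR} V.~Farsad, A.M.~Gainutdinov, I.~Runkel, \emph{The symplectic fermion ribbon quasi-Hopf algebra and the $SL(2,\Z)$-action on its centre}, arXiv:1706.08164.

\bibitem[FW]{FW} G.~Felder, C.~Wieczerkowski, \emph{Topological representations of the quantum group $U_q(sl_2)$}, Commun.\ Math.\ Phys.\ \textbf{138} (1991).

\bibitem[GR]{GR} A.M.~Gainutdinov, I.~Runkel, \emph{The non-semisimple Verlinde formula and pseudo-trace functions}, arXiv:1605.04448.

\bibitem[GZ]{GZ} B.~Gui, H.~Zhang, \emph{How are pseudo-$q$-traces related to (co)ends?}, arXiv:2508.04532.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann.\ of Math.\ \textbf{88} (1968).

\bibitem[Hu]{Hu} Y.-Z.~Huang, \emph{Vertex operator algebras and the Verlinde conjecture}, Commun.\ Contemp.\ Math.\ \textbf{10} (2008).

\bibitem[Ka]{Ka} H.G.~Kausch, \emph{Curiosities at $c=-2$}, arXiv:hep-th/9510149.

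\bibitem[Ke]{Ke} T.~Kerler, \emph{Homology TQFT's and the Alexander--Reidemeister invariant of 3-manifolds via Hopf algebras and skein theory}, Canad.\ J.\ Math.\ \textbf{55} (2003).

\bibitem[KS]{KS} L.H.~Kauffman, H.~Saleur, \emph{Free fermions and the Alexander--Conway polynomial}, Commun.\ Math.\ Phys.\ \textbf{141} (1991).

\bibitem[La]{La} G.~Laumon, \emph{Transformation de Fourier g\'en\'eralis\'ee}, arXiv:alg-geom/9603004.

\bibitem[Ly]{Ly} V.~Lyubashenko, \emph{Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity}, Commun.\ Math.\ Phys.\ \textbf{172} (1995).

\bibitem[Mc]{Mc} R.~McRae, \emph{Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras}, arXiv:2611.17732.

\bibitem[MW]{MW} L.~M\"uller, L.~Woike, \emph{Modular functors with singularities from vertex operator algebras beyond rigidity and finiteness}, arXiv:2608.28579.

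\bibitem[Ro]{Ro} M.~Rothstein, \emph{Sheaves with connection on abelian varieties}, Duke Math.\ J.\ \textbf{84} (1996).

\bibitem[Zh]{Zh} Y.~Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J.\ Amer.\ Math.\ Soc.\ \textbf{9} (1996).

\end{thebibliography}

\end{document}
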